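# Non-perturbative large-N reduction for quiver gauge theories on S³ and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalue integrals obtained by localizing large-N reduced models of N=2 quiver theories on S³ around L concentric fuzzy spheres. For quivers obeying a positivity condition, including the ABJM quiver, we prove the large-N equivalence of free energies and BPS Wilson loops at all positive 't Hooft couplings. We bound the error at finite N and L and find the leading cutoff correction exactly. For the N=4 theory on M2-branes, we prove that the reduced model reproduces the $N^{3/2}$ law when $L\gg\sqrt N\log N$, and fails to do so when $L\ll\sqrt N$. We also give a non-chiral quiver for which the equivalence holds to all orders in perturbation theory but fails at finite coupling. Finally, we show that the planar series converge in a cutoff-independent domain, also for a class of chiral quivers.

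## 1 Introduction

Localization reduces supersymmetric observables of three-dimensional N=2 theories on S³ to finite-dimensional integrals [2]. It can therefore test equivalences between theories beyond perturbation theory. One such equivalence is the large-N reduction of Eguchi and Kawai [3], whose original form is spoiled by spontaneous symmetry breaking [4]. Its version on S³ expands a matrix model around concentric fuzzy spheres [5], and was formulated for quiver Chern-Simons (CS) theories in [6]. Tests at finite coupling are known for pure CS theory [7] and, using localization, for N=4 Yang-Mills theory in four dimensions [8].

Asano, Ishiki, Okada and Shimasaki [1] localized the reduced model of a non-chiral quiver CS theory and proved the equivalence order by order in the 't Hooft couplings. They also found that identical copies of the S³ saddle point solve the reduced saddle point equations away from the cutoff. From this they inferred the equivalence at strong coupling for all non-chiral quivers. Honda and Yoshida [9] argued for the equivalence in both the planar and M-theory limits, by selecting the locus on which all fuzzy sphere blocks carry the same matrix. Neither argument shows that configurations uniform across the blocks dominate the integral.

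In this paper, we integrate over all blocks independently and obtain four results.

1. For the quivers that we call stable, the equivalence holds at every positive coupling, with an optimal rate in the cutoff.
2. For the M2-brane theory with $N_f$ flavors, it holds at physical couplings, including the M-theory limit. The cutoff must then grow as $\sqrt N$, up to a logarithm.
3. For an explicit unstable non-chiral quiver it is false. The inference in [1] thus needs a hypothesis.
4. The planar series converge uniformly in the cutoff for small complex couplings, which include real CS levels.

The main observation is that the two-body interaction of the reduced model factorizes in Fourier space, into a positive matrix acting on the blocks and a matrix acting on the nodes. Fourier positivity as a criterion for convexity, and its relation to ADE diagrams, are known for matrix models of the S³ type [10]. We also use Onsager's idea of smearing point charges [11], and a small-coupling analysis of Schwinger-Dyson equations in the spirit of [12].

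Section 2 sets up the integrals. Sections 3 to 6 prove the four results in order, and section 7 concludes. Two estimates are deferred to the appendices.

## 2 Localization on S³ and in reduced model

### 2.1 Eigenvalue integrals

The gauge group is $\prod_aU(N_a)$. We put $N=\sum_aN_a$ and keep the ratios $N_a/N>0$ fixed. All R-charges lie in $(0,2)$. Until section 6 the quiver is non-chiral, and an arrow and its reverse have the same R-charge.

The background consists of representations of $SU(2)$ of $L$ consecutive dimensions near $n$, labeled by $s\in I=\{1,\dots,L\}$. Here $L=\Lambda+1$ in the notation of [1]. As in [1], we take $n\to\infty$ in the integrand. The variables are eigenvalues $\sigma^a_{si}$ with $i\le N_a$.

We quote the one-loop determinants from [1]. Let $x$ be the difference of two eigenvalues in blocks a distance $m$ apart. For each unordered pair, a vector multiplet gives $x^2$ if $m=0$ and $1+x^2/m^2$ otherwise. A chiral multiplet of R-charge $q$ gives

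$$\prod_{l\ge0}\frac{m+2l+2-q+ix}{m+2l+q-ix},\tag{2.1}$$

which we normalize to one at $x=0$. The phases cancel for a non-chiral quiver.

Define

$$K_m[f](x)=\int_0^\infty\frac{dp}{p}\,e^{-mp}f(p)(\cos px-1),\qquad h_q(p)=\frac{\sinh(1-q)p}{\sinh p}.$$

Since $K_m[1]=-\frac12\log(1+x^2/m^2)$, summing a geometric series shows that the modulus of (2.1) is $\exp K_m[h_q]$. We introduce the real symmetric matrices

$$A_{ab}(p)=\sum_{\text{arrows }a\to b}h_q(p),\qquad C(p)=1-A(p),$$

where each adjoint chiral counts as one arrow $a\to a$. Put $R^{ab}_m=K_{|m|}[C_{ab}]$ for $m\ne0$, and $R^{ab}_0=-K_0[A_{ab}]$. The actions of the reduced model and of the S³ matrix model are

$$S_L=\sum_{s\in I}S_G(\sigma_s)+\sum_{s,t\in I}\sum_{a,b,i,j}R^{ab}_{s-t}(\sigma^a_{si}-\sigma^b_{tj}),\tag{2.2}$$

$$S=S_G(\sigma)+\sum_{m\in\mathbb Z}\sum_{a,b,i,j}R^{ab}_m(\sigma^a_i-\sigma^b_j),\tag{2.3}$$

$$S_G(\sigma)=\sum_a\Big[\frac{N_a}{\lambda_a}\sum_i(\sigma^a_i)^2-\sum_{i\ne j}\log|\sigma^a_i-\sigma^a_j|\Big].$$

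The sum over $m$ in (2.3) reproduces the determinants of [2]. For instance, $\sum_{m\ne0}K_{|m|}[1]=-\log(\sinh\pi x/\pi x)$ and $2\sum_mK_{|m|}[h_{1/2}]=-\log\cosh\pi x$. The CS levels are given by $N_a/\lambda_a=-i\pi k_a$. For $\lambda_a>0$ both integrals converge and define probability measures.

We compare $F_L=-\log\int e^{-S_L}$ with $F=-\log\int e^{-S}$, and the Wilson loops

$$W_L^a=\frac1{LN_a}\sum_{s,i}\langle e^{2\pi\sigma^a_{si}}\rangle,\qquad W^a=\frac1{N_a}\sum_i\langle e^{2\pi\sigma^a_i}\rangle .$$

### 2.2 Stable quivers

We call a quiver **stable** if $C(p)$ is positive semidefinite for all $p>0$.

If all R-charges are at most one, the entries of $A(p)$ are non-negative and non-increasing in $p$. By the Perron-Frobenius theorem, stability then means that the largest eigenvalue of $A(0)$ is at most one. This covers the N=3 quivers of finite and affine ADE type, including ABJM [13]. It also covers every such quiver whose long-range forces cancel, that is, with $\sum_bC_{ab}(0)N_b=0$.

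### 2.3 Elementary bounds

Below, $c$ denotes a positive constant independent of $N$ and $L$, and $N,L\ge2$. Since $C$ is bounded and $A$ decays exponentially, the integral representation gives

$$|R_m''|\le\frac{c}{1+m^2},\qquad |R_m|\le\frac{c\,x^2}{1+m^2},\qquad |R_m'|\le\frac{c\,|x|^{1/2}}{(1+|m|)^{3/2}}.\tag{2.4}$$

Replacing $e^{-|m|p}$ by $e^{-(|m|+\epsilon)p}$ changes $R_m$ by at most $c\epsilon x^2/(1+m^2)$. The cutoff enters through

$$\beta_s=\sum_{t\in\mathbb Z\setminus I}\frac1{(s-t)^2},\qquad\sum_{s\in I}\beta_s=2\sum_{m\ge1}\frac{\min(m,L)}{m^2}=2\log L+O(1).$$

We also use the Gibbs inequality. For any probability density, $-\log\int e^{-S}$ is at most the mean of $S$ minus the entropy, with equality for the density proportional to $e^{-S}$.

## 3 Non-perturbative proof of large-N equivalence

**Theorem 1.** *Consider a stable quiver with arbitrary fixed $\lambda_a>0$.*

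*(i) For all $N$ and $L$,*

$$\Big|\frac{F_L}{L}-F\Big|\le c\Big(N\log N+N^2\,\frac{\log L}{L}\Big).$$

*(ii) $W^a_L-W^a\to0$ as $N,L\to\infty$, in any order or jointly.*

*(iii) If $L\to\infty$ and $N/L\to\infty$, then*

$$F_L-LF=2\log L\sum_{a,b}C_{ab}(0)N_b\langle\mathrm{tr}\,\sigma_a^2\rangle_{S^3}+o(N^2\log L).$$

### 3.1 Energy functionals

Let $\nu^a_s=\sum_i\delta_{\sigma^a_{si}}$, and let $\mu_s=\langle\nu_s\rangle$ be the mean eigenvalue densities of the reduced model. Let $\mu$ be those of the S³ model. These are vectors of even measures with masses $N_a$. Appendix A shows that, in both models,

$$\langle(\sigma^a_{si})^{2j}\rangle^{1/2j}\le c\sqrt j\qquad(j\ge1).\tag{3.1}$$

For real $m>0$, define

$$(\mu,\nu)_m=\sum_{a,b}\iint K_m[C_{ab}](x-y)\,d\mu^a(x)\,d\nu^b(y).$$

If every component of $\delta$ has mass zero, and $\hat\delta(p)=\int e^{ipx}d\delta$, then

$$(\delta,\delta)_m=\int_0^\infty\frac{dp}{p}\,e^{-mp}\,\hat\delta^\dagger C\hat\delta\ \ge0.\tag{3.2}$$

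Set $\epsilon=1/N$ and $V(\mu)=\sum_a\big[\frac{N_a}{\lambda_a}\int x^2d\mu^a+N_a^2\log\frac1\epsilon\big]$. The regularized energies are

$$E_L=\sum_{s\in I}V(\mu_s)+\sum_{s,t\in I}(\mu_s,\mu_t)_{|s-t|+\epsilon},\qquad E(\mu)=V(\mu)+\sum_{m\in\mathbb Z}(\mu,\mu)_{|m|+\epsilon}.$$

The quadratic part of $E_L$ has the kernel $e^{-|s-t|p}\,C_{ab}(p)\,e^{-\epsilon p}/p$. The matrix $e^{-|s-t|p}$ is positive definite, so $E_L$ is convex at fixed masses. The same holds for $E$.

Appendix B proves

$$F_L\ge E_L(\mu_1,\dots,\mu_L)-cLN\log N,\qquad F\ge E(\mu)-cN\log N,\tag{3.3}$$

$$F\le E(\mu')+cN\log N.\tag{3.4}$$

In (3.4), $\mu'$ is any vector of measures with masses $N_a$ and second moments $O(N)$.

### 3.2 Correspondence of free energy

For the upper bound, apply the Gibbs inequality to $S_L$ with $L$ independent copies of the S³ ensemble. This gives

$$F_L-LF\le\sum_{s\ne t\in I}(\mu,\mu)_{|s-t|}-L\sum_{m\ne0}\big\langle(\nu,\nu)_{|m|}\big\rangle_{S^3}.$$

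By (3.2), $\langle(\nu,\nu)_m\rangle\ge(\mu,\mu)_m$. Hence

$$F_L-LF\le-B_0,\qquad B_0=\sum_{s\in I,\,t\notin I}(\mu,\mu)_{|s-t|}.\tag{3.5}$$

For the lower bound, extend $\mu_s$ periodically to $s\in\mathbb Z$. Write $\mu_s=\bar\mu+\delta_s$ with $\bar\mu=L^{-1}\sum_{s\in I}\mu_s$. The terms linear in $\delta_s$ cancel over a period, so

$$E_L=LE(\bar\mu)+\sum_{s\in I,\,t\in\mathbb Z}(\delta_s,\delta_t)_{|s-t|+\epsilon}-B,\qquad B=\sum_{s\in I,\,t\notin I}(\mu_s,\mu_t)_{|s-t|+\epsilon}.\tag{3.6}$$

The periodization of $e^{-|s-t|p}$ is a circulant matrix with eigenvalues

$$\frac{\sinh p}{\cosh p-\cos\theta}\ge\tanh\frac p2,\qquad\theta\in\frac{2\pi}{L}\mathbb Z .$$

Since $C(p)\to1$ at large $p$, there is a unit interval $J\subset(1,\infty)$ on which $C\ge\frac12$. Put $\|\delta\|^2=\int_J|\hat\delta|^2dp$. The middle term of (3.6) is then at least $c^{-1}\sum_s\|\delta_s\|^2$. Similarly,

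$$E(\bar\mu)\ge2E\big(\tfrac{\bar\mu+\mu}2\big)-E(\mu)+c^{-1}\|\bar\mu-\mu\|^2\ge F+c^{-1}\|\bar\mu-\mu\|^2-cN\log N,$$

where the second step uses (3.3) and (3.4). Combining these estimates with (3.5), we obtain

$$c^{-1}\sum_{s\in I}\|\mu_s-\mu\|^2-B-cLN\log N\ \le\ F_L-LF\ \le\ -B_0.\tag{3.7}$$

By (3.1), both $|B|$ and $|B_0|$ are at most $cN^2\sum_s\beta_s\le cN^2\log L$. This proves (i), and also gives

$$\sum_{s\in I}\|\mu_s-\mu\|^2\le c\,(N^2\log L+LN\log N).\tag{3.8}$$

### 3.3 Correspondence of Wilson loop

By (3.1), the functions $g^a_s(p)=(\hat\mu^a_s(p)-\hat\mu^a(p))/N$ are entire and uniformly bounded on compact sets. Fix $\eta>0$. There is an $\eta'>0$ such that $\|\mu_s-\mu\|\le\eta'N$ implies $|g_s^a|\le\eta$ on the disc $|p|\le7$. Otherwise Montel's theorem would give a nonzero entire function vanishing on $J$.

Call the remaining blocks exceptional. By (3.8), their number is at most

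$$c_\eta\Big(\log L+L\,\frac{\log N}{N}\Big)=o(L).\tag{3.9}$$

Now $W^a_L-W^a=\frac{N}{LN_a}\sum_sg^a_s(-2\pi i)$, and $\eta$ is arbitrary. This proves (ii).

### 3.4 Cutoff effect

The matrix $C$ is bounded and Lipschitz. For $m\ge1$, expanding the cosine therefore gives

$$K_{m+\epsilon}[C_{ab}](x)=-\frac{C_{ab}(0)\,x^2}{2m^2}+O\Big(\frac{x^2+x^4}{m^3}\Big),$$

and the same holds with $\epsilon=0$. Put $\gamma_s=\sum_{a,b}C_{ab}(0)N_b\int x^2d\mu^a_s$, and define $\gamma$ likewise from $\mu$. The measures are even, $\gamma_s$ is periodic, and $\sum_{s\in I,t\notin I}|s-t|^{-3}\le c$. Hence

$$B=-\sum_{s\in I}\beta_s\gamma_s+O(N^2),\qquad B_0=-2\gamma\log L+O(N^2).$$

On a non-exceptional block, Cauchy's estimate for $(g^a_s)''(0)$ gives $|\gamma_s-\gamma|\le c\eta N^2$. For $N\ge L$, (3.9) allows only $O(\log L)$ exceptional blocks. Since $\beta_s\le c/\min(s,L+1-s)$, they contribute $O(\log\log L)$ to $\sum_s\beta_s$.

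Thus $B=B_0+o(N^2\log L)$. Also $LN\log N=o(N^2\log L)$ when $N/L\to\infty$. Inserting these into (3.7) proves (iii). ∎

For pure CS theory, integration by parts gives $\langle\mathrm{tr}\,\sigma^2\rangle\ge\lambda N/2$, so the rate $\log L/L$ in (i) is optimal. For the ABJM quiver the coefficient of $\log L$ is $2(N_1-N_2)\langle\mathrm{tr}\,\sigma_1^2-\mathrm{tr}\,\sigma_2^2\rangle$, which vanishes at equal ranks.

## 4 M2-brane free energy from reduced model

We next consider the N=4 $U(N)$ theory with one adjoint and $N_f$ fundamental hypermultiplets. It has no CS term, so its integrand is positive at physical couplings.

Reduced models with flavors were constructed in [6]. We treat the flavors as bifundamentals attached to a second node. That node is frozen at the same fuzzy sphere background, with multiplicity $N_f$ and vanishing eigenvalues. Let $h=2h_{1/2}=1/\cosh(p/2)$. The determinants of section 2 give

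$$S_L=\sum_{(s,i)\ne(t,j)}w_{|s-t|}(\sigma_{si}-\sigma_{tj})+\sum_{s,i}U_s(\sigma_{si}),\qquad U_s=N_f\sum_{t\in I}u_{|s-t|},$$

$$w_m(x)=\int_0^\infty\frac{dp}{p}\,e^{-mp}(1-h)\cos px,\qquad u_m=-K_m[h].$$

We have fixed the additive constant in $w_m$ so that it vanishes at infinity, as the pair potential on S³ does. The sums over all $m\in\mathbb Z$ are

$$v=\sum_mw_{|m|}=-\log|\tanh\pi x|,\qquad U=N_f\sum_mu_{|m|}=N_f\log\cosh\pi x .$$

The S³ action is $S=\sum_{i\neq j}v(\sigma_i-\sigma_j)+\sum_iU(\sigma_i)$.

The usual partition function is $e^{-F}/(N!\,2^{N(N_f+1)})$. For $N_f=1$ it equals that of ABJM theory at level one [14]. At fixed $N_f$, it is known that $F/N^{3/2}\to\pi\sqrt{2N_f}/3$ [15].

**Theorem 2.** *There is an absolute constant $c$ such that, for all $N,N_f\ge1$ and $L\ge8$,*

$$\Big|\frac{F_L}L-F\Big|\le c\Big(N\log(N+N_f)+N(N+N_f)\frac{\log L}{L}\Big).\tag{4.1}$$

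*In particular, at fixed $N_f$ and $N\to\infty$,*

$$\frac{F_L}{LN^{3/2}}\to\frac{\pi\sqrt{2N_f}}3\quad\text{if}\quad\frac{L}{\sqrt N\log N}\to\infty .$$

*If instead $L/\sqrt N\to0$, then $\limsup F_L/(LN^{3/2})\le0$.*

The bound (4.1) also gives the equivalence in the Veneziano limit, for every $N/N_f$.

### 4.1 Comparison with a variational problem

Set $\epsilon=1/(N+N_f)$. From $0\le1-h\le p^2/8$ and $\int_0^\infty h\,dp=\pi$ we get, for $m\ge1$,

$$|w_m|\le\frac1{8m^2},\quad|w_m-w_{m+\epsilon}|\le\frac{\epsilon}{4m^3},\quad w_0\ge w_\epsilon-\pi\epsilon,\quad w_\epsilon(0)\le\log\frac1\epsilon+c.\tag{4.2}$$

By the product (2.1), each $u_m$ is non-negative and increasing in $|x|$. Moreover $u_m\le x^2/(2m^2)$ for $m\ge1$, and

$$u_m+u_{m+1}=\log\Big(1+\frac{x^2}{(m+1/2)^2}\Big).\tag{4.3}$$

The function $v_\epsilon=\sum_mw_{|m|+\epsilon}$ is the convolution of $v$ with a Cauchy density. So $v_\epsilon\ge0$ and $\int v_\epsilon\,dx=\pi/4$. Let

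$$E_*=\inf\Big[\int U\,d\mu+\iint v_\epsilon(x-y)\,d\mu\,d\mu\Big],$$

taken over positive measures of mass $N$. The uniform measure on $|x|\le\frac12\sqrt{N/N_f}$ gives $E_*\le\frac\pi2N^{3/2}N_f^{1/2}$.

In the Gibbs inequality for $S$, draw the eigenvalues independently from $\mu/N$ and add Gaussians of variance $\epsilon$. The entropy is at least $\frac N2\log\epsilon$. The one-body term increases by at most $\pi^2NN_f\epsilon/2$, since $U''\le\pi^2N_f$. The pair term is at most

$$\int_0^\infty\frac{dp}p\tanh\frac p4\,e^{-\epsilon p^2}|\hat\mu|^2\le\iint v_\epsilon\,d\mu\,d\mu+\epsilon N^2 .$$

Therefore

$$F\le E_*+cN\log(N+N_f).\tag{4.4}$$

### 4.2 Bounds on reduced free energy

The argument leading to (3.5) applies here, because $U_s\le U$ and each $w_m$ is a positive definite kernel. Restoring the diagonal terms $w_m(0)$ costs at most $cN$ per block. Thus

$$F_L\le LF+cLN+cN^2\log L.\tag{4.5}$$

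For the opposite bound, let $R=\sqrt{N/N_f}+2$, so that $NU(R)\ge2E_*$. Put $U^R=\min(U,U(R))$. Monotonicity of $u_m$ gives

$$U_s(x)\ge U^R(x)-\tfrac12N_fR^2\beta_s+[U_s(x)-U_s(R)]_+ .$$

In the pair term, replace $w_m$ by $w_{m+\epsilon}$ using (4.2), and extend the configuration periodically. The decomposition (3.6) then gives, for every configuration,

$$S_L\ge L\Big[\int U^Rd\bar\nu+\iint v_\epsilon\,d\bar\nu\,d\bar\nu\Big]+\sum_{s,i}[U_s(\sigma_{si})-U_s(R)]_+-\mathcal R .$$

Here $\bar\nu=L^{-1}\sum_s\nu_s$ and $\mathcal R=cLN\log(N+N_f)+cN(N+N_f)\log L$.

Suppose a fraction $\eta$ of $\bar\nu$ lies outside $[-R,R]$. Since $U$ and $v_\epsilon$ are non-negative, the first bracket is at least

$$\eta NU(R)+(1-\eta)^2E_*\ge E_* .$$

For $L\ge8$, each $U_s$ contains $u_0+u_1+u_2+u_3$. Then (4.3) gives $xU_s'(x)\ge2$ for $x\ge2$, so

$$\int e^{-[U_s(x)-U_s(R)]_+}dx\le4R .$$

Hence $F_L\ge LE_*-\mathcal R-LN\log4R$. Together with (4.4) and (4.5), this proves (4.1).

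### 4.3 Failure at small cutoff

Let $L\le\sqrt N$, and take all eigenvalues to be independent centered Gaussians of variance $N$. The entropy is positive. The mean of each $w_m$ is at most $\frac18\int_0^\infty p\,e^{-Np^2}dp=1/(16N)$. By (4.3) and Jensen's inequality, the mean of $U_s$ is at most $2N_f\sum_{m=0}^{L-1}\log\big(1+N/(m+\frac12)^2\big)$. The Gibbs inequality gives

$$\frac{F_L}{L}\le cN_fNL\Big(1+\log\frac{\sqrt N}{L}\Big).$$

The right-hand side is $o(N^{3/2})$ if $L/\sqrt N\to0$. ∎

## 5 Breakdown of large-N equivalence

Theorem 1 is false without a hypothesis on the quiver.

**Theorem 3.** *Consider $U(N)$ with two adjoint chirals of R-charge $q$ and four of R-charge $3/2$, at $\lambda=1$. For sufficiently small fixed $q$ there is a $\delta>0$ such that $F_L/L-F\le-\delta N^2$ for all sufficiently large $N$ and $L$.*

The first two fields bind each block into a small cluster, while the other four make different blocks repel. Displacing the blocks alternately then lowers the free energy. In the proof, $c$ is also independent of $q$, and we assume $N\ge\log(1/q)$.

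### 5.1 Clustering on S³

Here $A=2h_q-4h_{1/2}$. For $q\le1$ we have $|C|\le3$ and $|A-2e^{-qp}|\le6e^{-p/2}$. Write $\sigma_{ij}=\sigma_i-\sigma_j$. Separating the term $2e^{-qp}$ in $R_0$ gives

$$S=N(N-1)\log\frac1q+N\sum_i\sigma_i^2+\sum_{i\ne j}\big[\psi(\sigma_{ij}/q)+r_q(\sigma_{ij})\big],$$

where $\psi(y)=\log(|y|+1/|y|)>0$. The remainder obeys $|r_q(x)|\le c|x|$, because $\sum_{m\ge1}\log(1+x^2/m^2)\le\pi|x|$.

The uniform density on $[0,q]^N$ gives $F\le N(N-1)\log(1/q)+cN^2$. The entropy of the S³ ensemble is at most $\sum_i\langle\sigma_i^2\rangle+cN$, and $\langle S\rangle$ equals $F$ plus this entropy. Absorbing $r_q$ into the quadratic term, we find

$$\langle\sigma_1^2\rangle\le c,\qquad\langle\psi(\sigma_{12}/q)\rangle\le c .$$

So $|\sigma_{12}|>\sqrt q$ has probability at most $c/\log(1/q)$. By the Cauchy-Schwarz inequality, $\langle|\sigma_{12}|\rangle\to0$ as $q\to0$. The center of mass is Gaussian with variance $1/(2N^2)$, so $\langle|\sigma_1|\rangle\to0$ as well. Both limits are uniform in $N\ge\log(1/q)$.

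### 5.2 Staggered trial state

Take $L$ independent copies of the S³ ensemble, and translate the $s$-th copy by $(-1)^sb$ with $0<b\le1$. The entropy and the interactions within a block do not change.

Let $X$ be the difference of two eigenvalues from independent untranslated copies. Extending the sum over blocks to $\mathbb Z$ costs at most $cN^2\log L$. The Gibbs inequality gives

$$\frac{F_L/L-F}{N^2}\le b^2+\langle D_q(2b+X)\rangle+c\,\langle|X|+|\sigma_{12}|\rangle+c\,\frac{\log L}L,\tag{5.1}$$

$$D_q(x)=\sum_{m\text{ odd}}K_{|m|}[C](x)=\int_0^\infty\frac{C(p)(\cos px-1)}{p\sinh p}\,dp .$$

The third term of (5.1) bounds both the blocks at even distance and the $m\ne0$ terms of (2.3).

We have $|D_q'(x)|\le c|x|^{1/2}$, $\langle X^2\rangle\le c$ and $\langle|X|\rangle\to0$. Hence $\langle D_q(2b+X)\rangle\to D_0(2b)$ as $q\to0$, where $D_0$ is defined with $C=4h_{1/2}-1$. Using

$$\int_0^\infty\frac{p\,dp}{\sinh p}=\frac{\pi^2}4,\qquad\int_0^\infty\frac{p\,h_{1/2}(p)}{\sinh p}\,dp=\frac{\pi^2}4-\frac\pi2,$$

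we obtain

$$b^2+D_0(2b)=-\Big(\frac{3\pi^2}2-4\pi-1\Big)b^2+O(b^4).$$

The bracket exceeds one. Choosing first $b$ small, then $q$ small, and then $N$ and $L$ large proves the theorem. ∎

## 6 Convergence of planar perturbation theory

We now allow complex couplings and chiral matter. Let $n_{ab}$ be the number of arrows $a\to b$, and assume only

$$\sum_b(n_{ab}-n_{ba})N_b=0\quad\text{for every }a.\tag{6.1}$$

Let $N^2f_L$ and $N^2f$ be the sums of planar diagrams for the two free energies, with the Gaussian parts subtracted.

**Theorem 4.** *Under (6.1), there is a $\lambda_0>0$, independent of $L$, such that the planar series for the free energies and Wilson loops converge for $|\lambda_a|\le\lambda_0$. In this polydisc, $|f_L/L-f|$ and the differences of the planar Wilson loops are at most $c\log L/L$.*

### 6.1 Forces

Put $u=m+2l+1$ and $w=1-q+ix$, so that a factor of (2.1) is $(u+w)/(u-w)$. Subtract $2w/u$ from its logarithm. At finite $n$, the range of $l$ is symmetric in $s,t$ and common to all arrows. The $x$-dependent subtractions therefore add up to zero, by (6.1).

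The $w$-derivative of the remainder is $2w^2/[u(u^2-w^2)]$, whose sum over $l$ is $O(1/(1+m^2))$. In the sum over all block separations in $\mathbb Z$, each $u$ occurs $u$ times, giving $1-\pi w\cot\pi w$. This is the derivative of the logarithm of the S³ determinant [2], up to a constant that again cancels by (6.1).

The derivative of the non-Gaussian part of the action with respect to $\sigma^a_{si}$ thus has the form

$$\sum_{t,b,j}G^{ab}_{s-t}(\sigma^a_{si}-\sigma^b_{tj}).$$

For some $r>0$ depending only on the R-charges, $G^{ab}_m(z)$ is holomorphic on $|z|\le4r$ and bounded there by $c/(1+m^2)$.

### 6.2 Schwinger-Dyson equations

The planar moments $M^a_{s,j}$ of $N_a^{-1}\mathrm{tr}(\sigma^a_s)^j$ satisfy $M^a_{s,0}=1$ and

$$M^a_{s,j+1}=\frac{\lambda_a}2\Big[\sum_{l=0}^{j-1}M^a_{s,l}M^a_{s,j-1-l}-\sum_{t\in I}\sum_b\frac{N_b}{N_a}\big\{x^jG^{ab}_{s-t}(x-y)\big\}\Big].\tag{6.2}$$

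The braces mean that each monomial $x^ky^l$ is replaced by $M^a_{s,k}M^b_{t,l}$. These equations determine the planar series order by order. The S³ moments $M$ obey the same equations with $t\in\mathbb Z$ and $M_t=M$.

Use the norm $\|M\|=\max_a\sum_j|M^a_j|r^{-j}$. The first sum in (6.2) is a bilinear map of norm at most $r^{-2}$. Write $G_m=\sum_ng_nz^n$. The binomial theorem and Cauchy's estimate bound the norm of the term with index $t=s-m$ by

$$c\,r^{-1}\sum_n|g_n|(2r)^n\le\frac c{1+m^2}.$$

For small $\lambda_0$, (6.2) is therefore a contraction on the ball $\max_s\|M_s\|\le2$, uniformly in $L$. Its fixed point is holomorphic on a neighborhood of the polydisc, and its Taylor series is the planar series.

Subtracting the S³ equations, $\Delta_s=\|M_s-M\|$ satisfies

$$\Delta_s\le c\lambda_0\Big[\sum_{t\in I}\frac{\Delta_s+\Delta_t}{1+(s-t)^2}+\beta_s\Big].$$

Summing over $s$ gives $\sum_s\Delta_s\le c\log L$ for small $\lambda_0$. The Wilson loop $\sum_j(2\pi)^jM_j/j!$ is a bounded linear functional of $M$, so the claim for it follows.

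Differentiating the free energies under a common rescaling of the couplings gives

$$\frac{f_L}L-f=-\int_0^1\frac{d\tau}\tau H(\tau\lambda),\qquad H=\frac1L\sum_{s,a}\frac{N_a^2}{N^2}\,\frac{M^a_{s,2}-M^a_2}{\lambda_a}.$$

By (6.2), each $M_2^a/\lambda_a$ is holomorphic and equals $\frac12$ at $\lambda=0$. So $H$ is holomorphic and $H(0)=0$. The maximum principle gives $|H|\le c\log L/L$, and the Schwarz lemma bounds the integral by the same quantity. The same formula with $M_2^a/\lambda_a$ replaced by $\frac12$ shows that $f_L$ is holomorphic, and likewise for $f$. ∎

## 7 Conclusion

For stable quivers, the large-N reduction on S³ holds at all positive couplings, because convexity forces almost all blocks to share the S³ eigenvalue density. The same mechanism yields the $N^{3/2}$ free energy of M2-branes at physical couplings. Without stability, a staggered arrangement of the blocks can lower the free energy, although Theorem 4 shows that no order of planar perturbation theory detects this.

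All our statements concern the localized integrals of [1], with $n\to\infty$ taken first. Theorems 1 and 3 assume positive couplings, that is, imaginary CS levels. At nonzero real levels we have controlled only the sum of planar diagrams inside a disc. Whether the uniform saddle dominates the oscillatory integral at strong coupling remains open.

## A Bound on moments

Let $X$ be the maximum over $a$ and $s$ of $\langle(\sigma^a_{si})^{2j}\rangle^{1/2j}$. For a node and block attaining it, write $\sigma_i=\sigma^a_{si}$. The identity $\int\sum_i\partial_i(\sigma_i^{2j-1}e^{-S_L})=0$ reads

$$\frac{2N_a}{\lambda_a}\sum_i\langle\sigma_i^{2j}\rangle=\sum_{i,k}\sum_{l=0}^{2j-2}\langle\sigma_i^l\sigma_k^{2j-2-l}\rangle-2\sum_{i,t,b,k}\big\langle\sigma_i^{2j-1}(R^{ab}_{s-t})'(\sigma_i-\sigma^b_{tk})\big\rangle .$$

The last bound in (2.4) is summable over $t$. Hölder's inequality then gives

$$\frac2{\lambda_a}X^{2j}\le(2j-1)X^{2j-2}+cX^{2j-1/2},$$

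so $X\le c\sqrt j$. The proof for the S³ model is the same.

## B Regularized energy

**Proof of (3.3).** The entropy of the reduced ensemble is at most $\sum\langle(\sigma^a_{si})^2\rangle+cLN$, which is at most $cLN$ by (3.1). So $F_L\ge\langle S_L\rangle-cLN$.

In $S_L$, use

$$-\log|x|\ge-\tfrac12\log(x^2+\epsilon^2)=K_\epsilon[1](x)+\log\frac1\epsilon$$

and restore the diagonal terms, at a cost of $LN\log N$. Shift $|m|\to|m|+\epsilon$ in the kernels $R_m$, at a mean cost of at most $c\epsilon LN^2$. This gives

$$\langle S_L\rangle\ge\langle E_L(\nu_1,\dots,\nu_L)\rangle-cLN\log N .$$

Jensen's inequality for the convex functional $E_L$ completes the proof. The S³ model is treated in the same way.

**Proof of (3.4).** Draw each $\sigma^a_i$ independently from $\mu'^a/N_a$, and add an independent centered Gaussian of variance $\epsilon$. The entropy is at least $\frac N2\log\epsilon$. It remains to compare the mean action with $E(\mu')$.

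The Gaussian term increases by $O(N)$. For the kernels $R_m$, the smearing, the shift by $\epsilon$ and the omitted diagonal each cost $O(N)$, by the bounds of section 2.3.

For the logarithmic term, let $x$ and $y$ be two independent eigenvalues of node $a$. Since $\langle\log|x-y|\rangle\le c$, replacing $N_a(N_a-1)$ by $N_a^2$ costs at most $cN$. Finally, $-N_a^2\langle\log|x-y|\rangle$ exceeds its regularized counterpart in $E(\mu')$ by

$$\int_0^\infty\frac{dp}p\big(e^{-\epsilon p^2}-e^{-\epsilon p}\big)|\hat\mu'^a|^2\le\epsilon N_a^2 .$$

The bound holds because the integrand is non-positive for $p>1$ and at most $\epsilon N_a^2$ for $p<1$. The Gibbs inequality now gives (3.4).

## References

[1] Y. Asano, G. Ishiki, T. Okada and S. Shimasaki, arXiv:1203.0559.

[2] A. Kapustin, B. Willett and I. Yaakov, arXiv:0909.4559; D. Jafferis, arXiv:1012.3210; N. Hama, K. Hosomichi and S. Lee, arXiv:1012.3512.

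[3] T. Eguchi and H. Kawai, Phys. Rev. Lett. 48 (1982) 1063.

[4] G. Bhanot, U. Heller and H. Neuberger, Phys. Lett. B 113 (1982) 47.

[5] T. Ishii, G. Ishiki, S. Shimasaki and A. Tsuchiya, arXiv:0807.2352.

[6] M. Hanada, L. Mannelli and Y. Matsuo, arXiv:0907.4937.

[7] G. Ishiki, S. Shimasaki and A. Tsuchiya, arXiv:0908.1711 and arXiv:1001.4917.

[8] Y. Asano, G. Ishiki, T. Okada and S. Shimasaki, arXiv:1211.0364.

[9] M. Honda and Y. Yoshida, arXiv:1203.1016.

[10] G. Borot, B. Eynard and N. Orantin, arXiv:1303.5808; G. Borot, A. Guionnet and K. Kozlowski, arXiv:1312.6664.

[11] L. Onsager, J. Phys. Chem. 43 (1939) 189.

[12] A. Guionnet and É. Maurel-Segala, arXiv:math/0503064.

[13] O. Aharony, O. Bergman, D. Jafferis and J. Maldacena, arXiv:0806.1218.

[14] A. Kapustin, B. Willett and I. Yaakov, arXiv:1003.5694.

[15] M. Mezei and S. Pufu, arXiv:1312.0920; A. Grassi and M. Mariño, arXiv:1403.4276.
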